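\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title[The magnetic lines of a closed wire]{The magnetic lines of a closed wire: a characterization of planar wires and the existence of infinitely many knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A steady current in a closed wire generates a magnetic field, whose lines form a flow on the complement of the wire. Two old questions about this flow are for which wires the lines are closed, and whether a knotted wire must have a knotted closed line. The second is Ulam's Problem 18 in the Scottish Book. We settle the first question for analytic wires and for polygons: all lines near the wire are closed if and only if the wire is planar. We answer Ulam's question affirmatively for every smooth wire whose field has no null points, and for every analytic wire whose nearby lines stay away from the null points. In these cases infinitely many knot types occur, and an analytic wire need only be non-planar. The general case of Ulam's problem remains open.
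\end{abstract}

\maketitle

\section{Introduction}

In 1820 Biot and Savart determined the magnetic field of a steady electric current. Suppose that the current flows in a simple closed curve $K\subset\R^3$, which we call a \emph{wire} and parametrize by arc length as $\gamma(s)$. In suitable units the field is
\begin{equation}\label{eq:BS}
B(x)=\frac12\oint\frac{\gamma'(s)\times(x-\gamma(s))}{|x-\gamma(s)|^3}\,ds .
\end{equation}
Our wires will be either smooth ($C^\infty$) or polygonal. The orbits of $B$ are the \emph{magnetic lines}, and its periodic orbits are the \emph{closed lines}.

In the textbook examples the lines are closed. For a planar wire there is a simple reason: reflection in the plane reverses the flow, so a line that crosses the plane twice closes up. That magnetic lines need not close was noticed by Li\'enard and Tamm in the 1920s (see \cite{Zil}), and was discussed by Slepian \cite{Sle} and McDonald \cite{McD}. Aguirre and Peralta-Salas \cite{APS} proved that certain pairs of wires have chaotic lines. These works provide examples rather than a criterion, and Franklin, Griffiths and Schroeter \cite{FGS} recently asked how one can tell from a current whether its lines will be closed.

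In 1935 Ulam asked, in Problem 18 of the Scottish Book \cite{Mau}, whether a knotted wire must have a knotted magnetic line. The closest earlier work is that of Enciso and Peralta-Salas \cite{EPS}. They proved that any wire has a $C^0$-small deformation possessing a closed line of its own knot type. They also proved that for any two knots there is a wire of the first type with a closed line of the second. Their wires are constructed by approximation, and the method does not decide the question for a wire given in advance.

On the other hand, knotted orbits can be forced by topology. Birman and Williams \cite{BW} used Thurston's theory of surface homeomorphisms to study the orbits shared by all flows transverse to the fibration of a fibered knot. The field \eqref{eq:BS} is, up to a constant factor, the gradient of the solid angle subtended by $K$. Where it does not vanish it is therefore transverse to a family of Seifert surfaces, a fact going back to Maxwell (see \cite{BA}).

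Our first theorem answers the question of \cite{FGS} for a single wire. We say that $K$ is \emph{surrounded by closed lines} if each point of $K$, other than a vertex, has a neighborhood in which every point off $K$ lies on a closed line. A smooth wire is \emph{nowhere flat} if $\gamma''$ has no zero of infinite order. Analytic wires and wires of nonvanishing curvature are nowhere flat.

\begin{theorem}\label{thm:planar}
A polygon, or a nowhere flat smooth wire, is surrounded by closed lines if and only if it is planar. Any smooth wire that is surrounded by closed lines has zero torsion wherever its curvature is nonzero.
\end{theorem}

Our second theorem shows that lines which fail to close force other lines to close up in knots. A \emph{null point} is a zero of $B$. We also count $\infty\in S^3$ as a null point if the dipole moment $m=\frac12\oint\gamma\times\gamma'\,ds$ vanishes. We call $K$ \emph{shielded} if there are a neighborhood of $K$ and a neighborhood of the set of null points such that no magnetic line meets both. This holds when there are no null points, and also when a closed surface tangent to the field separates them from the wire.

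\begin{theorem}\label{thm:knots}
A shielded smooth wire is surrounded by closed lines, or else has closed lines of infinitely many knot types. Every knotted smooth wire without null points has closed lines of infinitely many knot types.
\end{theorem}

Together the two theorems answer Ulam's question for all shielded, nowhere flat wires. They also show that the knots come from the failure of the wire to be planar, whether or not it is knotted.

\begin{corollary}\label{cor:iff}
A nowhere flat smooth wire without null points has a knotted closed line if and only if it is not planar. In particular, every non-planar wire that is sufficiently $C^\infty$-close to a round circle has closed lines of infinitely many knot types.
\end{corollary}

We do not solve Ulam's problem for wires that are not shielded. A wire without null points is necessarily a fibered knot, and we show that every torus knot type contains an open set of such wires.

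\section{The field near the wire}

In this section we prove Theorem~\ref{thm:planar}. We first expand the field near the wire, and then compute how far a line drifts along the wire while it turns around it.

Near a smooth wire we write $x=\gamma(s)+y$, where $y$ is orthogonal to $T=\gamma'(s)$. We put
\[
r=|y|,\qquad L=\log(1/r),\qquad Jv=T\times v,
\]
and denote by $B^\perp$ the component of $B$ orthogonal to $T$. The first formula below is the classical expansion of Da Rios and Levi-Civita (see \cite{Ric}).

\begin{lemma}\label{lem:expansion}
There are smooth functions $b(s)\in\R$ and $v(s)\in\R^3$ such that, as $r\to0$,
\begin{align}
B^\perp&=\frac{Jy}{r^2}+\frac L2J\gamma''+O(1),\label{eq:perp}\\
B\cdot T&=b+\Big(\frac L2J\gamma'''+v\Big)\cdot y+O(r^2L).\label{eq:tan}
\end{align}
The same holds for the integral \eqref{eq:BS} over a smooth arc, away from its ends. The function $b$ depends continuously on the curve in the $C^\infty$ topology, and the implied constants are locally uniform.
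\end{lemma}

\begin{proof}
Write the variable of integration as $s+t$, and insert a cutoff $\chi(t)$ of small support, equal to $1$ near $0$. The remaining part of the integral is smooth in $(s,y)$. Put $D=x-\gamma(s+t)$. As $y\perp T$, we have $|D|^2=r^2+t^2g(s,t,y)$ with $g$ smooth and $g(s,t,0)=1+O(t^2)$. Hence we may use $w=t\sqrt g$ as the variable of integration, and
\[
t=a_1w+a_2w^2+a_3w^3+O(w^4),\qquad a_1=1+O(r),\quad a_2=O(r),
\]
with each $a_i$ smooth in $(s,y)$. The localized integral becomes
\[
\int_{-1}^1\frac{F(s,w,y)}{(r^2+w^2)^{3/2}}\,dw,\qquad
F=\frac12\,\chi\,\frac{\partial t}{\partial w}\,\gamma'(s+t)\times D .
\]
Expand $F=F_0+wF_1+w^2F_2+w^3F_3+w^4R$, where $R$ is smooth and the $F_i$ do not depend on $w$. The odd terms integrate to zero, and
\[
\int_{-1}^1\frac{dw}{(r^2+w^2)^{3/2}}=\frac2{r^2}-1+O(r^2),\qquad
\int_{-1}^1\frac{w^2\,dw}{(r^2+w^2)^{3/2}}=2L+\log4-2+O(r^2).
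\]
Moreover $w^4(r^2+w^2)^{-3/2}-|w|=O(\min(|w|,r^2/|w|))$, which has integral $O(r^2L)$. Therefore
\begin{equation}\label{eq:structure}
B=\frac{2F_0}{r^2}+2LF_2+Q(s,y)+O(r^2L)
\end{equation}
with $Q$ smooth. From
\[
\gamma'(s+t)\times D=Jy+t\,\gamma''\times y+\tfrac12t^2(\gamma'''\times y+J\gamma'')+O(t^3)
\]
we obtain $2F_0=a_1Jy$ and
\[
2F_2=3a_3Jy+3a_1a_2\,\gamma''\times y+\tfrac12a_1^3(\gamma'''\times y+J\gamma'').
\]
Thus $F_0\cdot T=0$, $2F_2=\frac12J\gamma''+O(r)$ and $2F_2\cdot T=\frac12J\gamma'''\cdot y+O(r^2)$. Substituting in \eqref{eq:structure}, and writing $Q\cdot T=b+v\cdot y+O(r^2)$, gives both formulas. Every step applies equally to an arc and is locally uniform in the curve.
\end{proof}

Along an arc of the wire, a parallel normal frame identifies the normal planes with $\C$, and $J$ with multiplication by $i$. In these coordinates the magnetic lines satisfy
\begin{equation}\label{eq:ode}
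\dot y=B^\perp,\qquad(1-\gamma''\cdot y)\,\dot s=B\cdot T,
\end{equation}
and $Jy/r^2=i/\bar y$. The next lemma says that a transverse field displaces the center of a small closed line.

\begin{lemma}\label{lem:moments}
Let $A\in\C$, and let $y$ solve $\dot y=i/\bar y+A+E(t)$, where $|E|\le\eta$. Suppose that $|y(0)|=r_0$ and $y(t_0)=y(0)$ for some $t_0=O(r_0^2)$. Put $a=|A|+\eta$. If $ar_0$ is small, then
\[
\int_0^{t_0}y^2\,dt=O(ar_0^5),\qquad
\int_0^{t_0}y\,dt=2iAr_0^2t_0+O(\eta r_0^4+a^2r_0^5).
\]
\end{lemma}

\begin{proof}
The derivative of $|y|$ is at most $a$ in absolute value, so $|y|=r_0+O(ar_0^2)$. The two estimates follow, in turn, by integrating the identities
\[
\frac d{dt}(y^3\bar y)=2iy^2+O(ar_0^3),\qquad
\frac d{dt}(y^2\bar y)=iy+2A|y|^2+\bar Ay^2+O(\eta r_0^2)
\]
over $[0,t_0]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
If $K$ is planar and $R$ is the reflection in its plane, then $B(Rx)=-RB(x)$. A line that meets the plane at two different times is therefore closed. By \eqref{eq:perp} and \eqref{eq:tan}, a line starting close to a point of $K$ other than a vertex makes a full turn around $K$. So $K$ is surrounded by closed lines.

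Conversely, suppose that $K$ is surrounded by closed lines. Let $V$ be a thin tube around a short arc containing no vertex, so that $V\setminus K$ is connected and consists of points on closed lines. Let $\varphi^t$ be the flow of $B/|B|^2$. By Amp\`ere's law the period of a closed line for this flow is $\oint B\cdot dx\in2\pi\Z$. The maps $\varphi^{2\pi n}$, $n\geq1$, are defined and analytic on $V\setminus K$, and their fixed point sets cover it. By Baire's theorem and analytic continuation, one of them is the identity. We fix this $n$.

Consider the line starting at $\gamma(s_0)+y_0\in V$, where $r_0=|y_0|$ tends to $0$, and put $L_0=\log(1/r_0)$. By \eqref{eq:ode} and Lemma~\ref{lem:expansion}, for times $O(r_0^2)$ we have
\[
r=r_0+O(r_0^2L_0),\qquad L=L_0+O(r_0L_0),\qquad s=s_0+O(r_0^2),
\]
and $|B|^2=r_0^{-2}(1+o(1))$. The line thus returns to its starting point at a time $t_0=2\pi nr_0^2(1+o(1))$. In particular $0=\int_0^{t_0}\dot s\,dt=t_0(b(s_0)+o(1))$. Hence $b$ vanishes identically on the arc.

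Suppose first that $K$ is smooth. We apply Lemma~\ref{lem:moments} with $A=\frac12L_0J\gamma''(s_0)$ and $\eta=O(1)$, and get
\[
\int_0^{t_0}y\,dt=-L_0r_0^2t_0\,\gamma''(s_0)+O(r_0^4).
\]
Since $b\equiv0$, \eqref{eq:tan} and \eqref{eq:ode} give $\dot s=\big(\frac12L_0J\gamma'''(s_0)+v(s_0)\big)\cdot y+O(r_0^2L_0)$. Therefore
\[
0=\int_0^{t_0}\dot s\,dt=\tfrac12L_0^2r_0^2t_0\det(\gamma',\gamma'',\gamma''')(s_0)+O(r_0^4L_0).
\]
We divide by $r_0^4L_0^2$ and let $r_0\to0$. The determinant, which is the torsion times the square of the curvature, must vanish. This proves the second assertion of the theorem.

If $K$ is nowhere flat, the zeros of $\gamma''$ are finite in number and divide $K$ into planar arcs. At such a zero, the planes of both adjacent arcs contain $\gamma'$ and the first nonvanishing higher derivative of $\gamma$, which is orthogonal to $\gamma'$. The two planes coincide, so $K$ is planar.

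Now suppose that $K$ is a polygon, with no two consecutive edges collinear. Near an open edge we have $B=Jy/r^2+\nabla u$, where $u$ is harmonic across the edge. The vector $A(s)=\nabla u(s,0)$ is the field of the other edges, and it is orthogonal to the edge because $b\equiv0$. The harmonic function $\partial_su$ vanishes on the edge, so its quadratic part in $y$ is traceless:
\[
\dot s=\partial_su=A'(s)\cdot y+\operatorname{Re}(\beta(s)y^2)+O(r^3).
\]
Lemma~\ref{lem:moments}, with $A=A(s_0)$ and $\eta=O(r_0)$, now gives
\[
0=\int_0^{t_0}\dot s\,dt=2r_0^2t_0\,A'(s_0)\cdot JA(s_0)+O(r_0^5).
\]
So $A'$ is everywhere parallel to $A$. Being analytic, $A$ takes its values in a fixed line along the whole open edge. As we approach an endpoint, the field of the adjacent edge tends to infinity and is normal to the plane of the two edges, while the fields of the other edges stay bounded. The fixed line is therefore normal to this plane. The same holds at the other endpoint, so any three consecutive edges are coplanar, and $K$ is planar.
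\end{proof}

\section{The existence of a cross section}

From now on $K$ is smooth. In this section we show that the lines near a shielded wire belong to the suspension of a surface homeomorphism.

Let $M$ be the compact manifold obtained from $S^3$ by replacing $K$ with its torus of unit normals. Near $\partial M$ we use coordinates $(s,r,\theta)$, where $\theta$ is the angle in a normal frame. On all of $\R^3$, $r$ denotes the distance to $K$. The set $Z$ of null points is a compact subset of the interior of $M$.

We have $B=\nabla\Omega$, where $\Omega$ takes values in $\R/2\pi\Z$. By \eqref{eq:perp}, $\partial_r\Omega=O(L)$ and $\partial_\theta\Omega=1+O(rL)$, and at infinity $B=O(|x|^{-3})$. So $\Omega$ extends continuously to $M$. The flow $\varphi^t$ of $B/|B|^2$ satisfies $\Omega\circ\varphi^t=\Omega+t$, and near the wire
\begin{equation}\label{eq:slow}
\dot s=O(r^2),\qquad\dot r=O(r^2L).
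\end{equation}
It therefore extends continuously to $\partial M$, where its orbits are the meridians.

If $m\ne0$, the flow also extends over $\infty$. Indeed, in the coordinates $\rho=1/|x|$ and $\hat x=x/|x|$, the field $|x|^4B$ is smooth up to $\rho=0$, and the dipole expansion gives
\[
\dot\rho=-(m\cdot\hat x)\rho+O(\rho^2),\qquad
\dot{\hat x}=-\tfrac12\big(m-(m\cdot\hat x)\hat x\big)+O(\rho).
\]
On the sphere $\rho=0$ this is a north--south flow. Both poles are hyperbolic saddles, each with its one-dimensional invariant manifold transverse to the sphere. So exactly one line tends to $\infty$, exactly one comes from $\infty$, and any line that comes very close to $\infty$ arrives near the first and leaves near the second. We join these two lines into one orbit through $\infty$. Since time is measured by the continuous function $\Omega$, we obtain in all cases a continuous local flow $\varphi$ on $M\setminus Z$.

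By Sard's theorem we can choose a level set $\Sigma$ of $\Omega$ disjoint from $Z\cup\{\infty\}$. It is a compact surface, whose interior is analytic and transverse to $B$. Near $\partial M$ it is a graph over the $(s,r)$ annulus, so it has one boundary circle. It is connected, since the flux of $B$ through a closed component would be nonzero. The flux defines an area form $\mu=d\alpha$ on the interior of $\Sigma$, where $\alpha$ is a vector potential of $B$, regarded as a $1$-form. Near the boundary the density of $\mu$ is
\begin{equation}\label{eq:density}
(1-\gamma''\cdot y)\,\frac{r|B|^2}{\partial_\theta\Omega}\,ds\,dr=(1+o(1))\,\frac{ds\,dr}r .
\end{equation}
Note that the total area is infinite.

Let $C^\pm\subset\Sigma$ be the compact sets on which $\varphi^{\pm2\pi}$ is undefined. The return map
\[
f=\varphi^{2\pi}\colon\Sigma\setminus C^+\to\Sigma\setminus C^-
\]
is a homeomorphism. It preserves orientation and $\mu$, and is the identity on $\partial\Sigma$.

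\begin{proposition}\label{prop:section}
If $K$ is shielded, there is a connected open set $S\subset\Sigma$ containing $\partial\Sigma$ on which $f$ is defined and $f(S)=S$. It is homeomorphic to a compact surface with one boundary circle and finitely many punctures, and almost every point of $S$ is recurrent. If there are no null points, then $S=\Sigma$.
\end{proposition}

\begin{proof}
Choose an open collar of $\partial\Sigma$ whose orbits avoid an open neighborhood $W$ of $Z$. These orbits are defined for all time, and the union $S_0$ of all iterates of the collar is open, connected and invariant. By a \emph{hole} we mean a component of the compact set $\Sigma\setminus S_0$.

The points whose orbits meet $W$ form an open set, which contains $C^\pm$ and is disjoint from $S_0$. So only finitely many holes meet $C^+\cup C^-$, and each of these has positive area. A hole disjoint from $C^+$ has an open and closed neighborhood in $\Sigma\setminus S_0$ that is disjoint from $C^+$. The image of this neighborhood is again open and closed, so the image of the hole is a hole. The same applies to $f^{-1}$. Thus $f$ gives an area preserving bijection from the holes disjoint from $C^+$ to the holes disjoint from $C^-$.

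Start from a hole meeting $C^-$ and apply this bijection for as long as possible. The holes obtained are distinct, because the first has no preimage. They have equal positive areas, and $\mu(\Sigma\setminus S_0)$ is finite, so the process stops. The same is true going backwards from a hole meeting $C^+$. Let $S$ be the complement in $\Sigma$ of the finitely many holes obtained in these two ways. Then $S$ is open, connected, disjoint from $C^\pm$ and invariant. Its complement has finitely many components, so by duality its homology is finitely generated, and it has the stated topological type.

By \eqref{eq:slow}, $f$ changes $r^{-1/2}$ by a bounded amount. The first $n$ iterates of a set $\{r>r_0\}$ therefore lie in a set $\{r>cn^{-2}\}$, which by \eqref{eq:density} has area $O(\log n)$. So no set of positive area has pairwise disjoint iterates, and almost every point is recurrent.
\end{proof}

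The orbits meeting $S$ form an open subset of $M$, which is the mapping torus of $f|_S$. In particular a wire without null points is a fibered knot. We next show that there are such wires.

\begin{proposition}\label{prop:examples}
The wires without null points form a $C^\infty$-open set. It contains the round circle, and a wire of every torus knot type.
\end{proposition}

\begin{proof}
Openness follows from \eqref{eq:perp} near the wire, from the dipole expansion near $\infty$, and from continuity on the compact set that remains.

Consider the unit circle in the plane $z=0$, and let $\varrho$ be the distance to the $z$ axis. On the axis $B_z>0$. Off the axis and the plane,
\[
B_\varrho=\frac z2\int_0^{2\pi}\frac{\cos t\,dt}{(1+\varrho^2+z^2-2\varrho\cos t)^{3/2}}\ne0 .
\]
At a point $x$ of the plane, the divergence theorem gives $2|B_z|=\int|x-x'|^{-3}dx'>0$, the integral being over the side of the circle not containing $x$. Also $m\neq0$.

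Now let $p,q\ge2$ be coprime, and consider the torus knots
\[
t\mapsto\Big(\big(1+\varepsilon\cos\tfrac{qt}p\big)e^{it},\ \varepsilon\sin\tfrac{qt}p\Big)\in\C\times\R,\qquad t\in\R/2\pi p\Z .
\]
Suppose that they have null points $x_\varepsilon$ for a sequence $\varepsilon\to0$. Away from the circle, their fields and dipole moments converge to $p$ times those of the circle. So we may assume that $x_\varepsilon$ tends to a point of the circle. Cut the wire on the opposite side into $p$ arcs, each converging smoothly to the cut circle. Let $B_j$ be the field of the $j$th arc at $x_\varepsilon$, and let $T_j,y_j$ be the corresponding vectors in Lemma~\ref{lem:expansion}. Since $b=0$ for a planar arc,
\[
B_j=\frac{T_j\times y_j}{|y_j|^2}+o\Big(\frac1{|y_j|}\Big),\qquad B_j\cdot T_j\to0 .
\]
Let $e$ be the unit normal to the meridional half plane through $x_\varepsilon$, in the direction of increasing $t$. In this half plane we use a complex coordinate, scaled by $\varepsilon$, in which the wire passes through the $p$th roots of unity $\zeta_j$. Let $\zeta$ be the coordinate of $x_\varepsilon$. Then $T_j=e+O(\varepsilon)$, and $y_j$ equals $\varepsilon(\zeta-\zeta_j)$ up to a relative error $O(\varepsilon)$. From $\sum B_j=0$ we get
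\[
\frac{p|\zeta|^{p-1}}{|\zeta^p-1|}=\Big|\sum_j\frac1{\zeta-\zeta_j}\Big|=o\Big(\sum_j\frac1{|\zeta-\zeta_j|}\Big),
\]
which forces $\zeta\to0$. Let $u_j$ be the unit vector $i\zeta_j$ in the half plane. Then $T_j=e+\frac qp\varepsilon u_j+o(\varepsilon)$ and $\varepsilon B_j=\pm u_j+o(1)$, with a sign independent of $j$. Hence
\[
B\cdot e=\sum_jB_j\cdot T_j-\sum_jB_j\cdot(T_j-e)\longrightarrow\mp q\ne0,
\]
a contradiction.
\end{proof}

\section{The dynamics of the return map}

In this section we prove Theorem~\ref{thm:knots} and Corollary~\ref{cor:iff}. We assume that $K$ is shielded, and regard $f$ as a homeomorphism of $S$. We first find a finite invariant set relative to which $f$ is not isotopic to the identity, and then show that this forces infinitely many knots. At most one periodic orbit of $\varphi$ passes through $\infty$, and those on $\partial M$ are meridians. So it is enough to find infinitely many knot types among the periodic orbits of $\varphi$.

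Let $O$ be a finite, possibly empty, invariant set in the interior of $S$, with $\chi(S\setminus O)<0$. By \cite{Thu}, $f$ is isotopic relative to $O$ to a \emph{Thurston--Nielsen representative} $g$. This map preserves a union of disjoint annuli around some reducing curves. The complementary \emph{pieces} have negative Euler characteristic once $O$ is removed, and the first return of $g$ to each piece is of finite order or pseudo-Anosov. The isotopy identifies the mapping tori of $f$ and $g$ without moving the closed orbits through $O$. In this way we view the suspension of $g$ as a flow on a subset of $M$.

The pseudo-Anosov case is a combination of known results.

\begin{theorem}[\cite{AF,BW,Boy,FW,Hal}]\label{thm:pA}
If $g$ has a pseudo-Anosov piece, then the periodic orbits of $\varphi$ have infinitely many knot types.
\end{theorem}

Indeed, the interior of the piece contains a horseshoe, whose suspended periodic orbits are isotopic to those of a template \cite{BW}. Every template in $S^3$ carries infinitely many knot types (\cite{FW}, see also \cite[Chapter 3]{GHS}). Finally, the periodic orbits in the interior of a pseudo-Anosov piece are isotopy stable, so each of their suspensions is isotopic to that of a periodic orbit of $f$ (\cite{AF,Hal}, and \cite[Section 2]{Boy} for reducible maps).

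For the remaining case we use four results from surface dynamics. A set is \emph{free} if it is disjoint from its image. A \emph{Brouwer line} is a properly embedded line in the plane that separates its image from its preimage.

\begin{theorem}\label{thm:tools}\leavevmode
\begin{enumerate}
\item[(a)] \textup{(B\'eguin, Crovisier and Le Roux \cite{BCL}, Le Calvez \cite{LC1}.)} Let a homeomorphism of $S^2$ be isotopic to the identity relative to a closed set $X_0$. Then there are a closed set $X\supset X_0$, an isotopy from the identity to the homeomorphism that fixes $X$ pointwise, and an oriented topological foliation of $S^2\setminus X$, with the following property. The path traced under the isotopy by any point outside $X$ is homotopic in $S^2\setminus X$, with fixed ends, to a path positively transverse to the foliation.
\item[(b)] \textup{(Guillou \cite[Theorem 0.1]{Gui}.)} Let a homeomorphism of the open annulus be isotopic to the identity and have no free essential simple closed curve. If a lift $G$ has no fixed point, then some properly embedded line joining the two ends lifts to a Brouwer line of $G$.
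\item[(c)] \textup{(Franks \cite[Proposition 1.3]{Fra}.)} An orientation preserving homeomorphism of the plane has a fixed point if there is a cyclic sequence of disjoint free open disks, each having a forward iterate that meets the next.
\item[(d)] \textup{(Poincar\'e--Birkhoff, see \cite[Theorem 2.4]{LC3}.)} Let a homeomorphism of the closed annulus be isotopic to the identity and have no free essential simple closed curve. Let $\tilde f$ be a lift and $\sigma$ the generating deck transformation. If $p/q$ lies strictly between the translation numbers of $\tilde f$ on the two boundary lines, then $\sigma^{-p}\tilde f^q$ has a fixed point.
\end{enumerate}
\end{theorem}

\subsection{Existence of a nontrivial isotopy class}

For a finite invariant measure, the periodic orbit that we need is provided by the work of Franks and Handel \cite{FH} and Le Calvez \cite{LC2}, and Step 1 below is Le Calvez's argument. Our measure is infinite, and we will use that it diverges only logarithmically.

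\begin{proposition}\label{prop:nontrivial}
If $f$ is isotopic to the identity of $S$, then $S$ has genus zero. If $f$ is not the identity, there is a finite invariant set $O$ such that $f|_{S\setminus O}$ is not isotopic to the identity relative to $\partial S$.
\end{proposition}

\begin{proof}
If $f$ is isotopic to the identity, then the interior of $S\times S^1$ embeds in $S^3$. Two simple closed curves in $S$ crossing once would give a torus and a closed curve in $S^3$ crossing once. This is impossible, which proves the first assertion.

For the second we may assume that $f$ is isotopic to the identity relative to $\partial S$, since otherwise $O=\emptyset$ will do. Filling in the punctures by fixed points, we obtain a homeomorphism of a disk $\Delta$. It suffices to find a periodic point that is not fixed, and to take its orbit as $O$. We glue a second disk $\Delta'$ to $\Delta$ to form a sphere, and extend $f$ by the identity. We extend the coordinates $(s,r)$ across $\partial\Delta$, with $r<0$ inside $\Delta'$. By the Alexander trick, Theorem~\ref{thm:tools}(a) applies with $X_0=\Delta'$.

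\smallskip
Step 1: We find an annulus in which all returns to a small disk wind in the same direction. Let $x$ be a point that is not fixed, and let $D$ be a small free disk around it. Suppose that $x'$ and $f^n(x')$ lie in $D$, with $n\ge2$. By perturbing the ends of transverse paths, we obtain transverse paths from $x$ to $f(x')$ and from $f^{n-1}(x')$ to $x$. So the path traced by $x'$ in $n$ steps, closed up in $D$, is homotopic in $S^2\setminus X$ to a transverse loop through $x$. Such points $x'$ exist by recurrence. The path of a fixed point outside $X$ also gives a transverse loop. Hence every point outside $X$ lies on a transverse loop.

A transverse loop may be taken to have finitely many double points, so that its winding number is a bounded function on its complement. Along a leaf this function changes in the same direction at each crossing. So a leaf crosses the loop only finitely many times, and a closed leaf does not cross it at all. It follows that no leaf is closed or accumulates at a point outside $X$.

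Now fix $x$ and $D$ as above. The two limit sets of the leaf through $x$ are connected subsets of $X$. The winding numbers about them of any transverse loop through $x$ differ by at least one, always with the same sign. In particular they lie in different components of $X$. We choose a point off $\partial\Delta$ in each of these two components, and let $\mathbb A$ be the complement of the two points.

Choose an angular function $\vartheta\colon\mathbb A\to\R/\Z$ that is smooth in $(s,r)$ near $\partial\Delta$. Let $\delta(z)$ be the variation of $\vartheta$ along the path of $z$. For any function $\psi$ we write $\psi_n=\sum_{k<n}\psi\circ f^k$. Shrinking $D$, and changing the sign of $\vartheta$ if necessary, we have
\begin{equation}\label{eq:winding}
\delta_n(z)\ge j-1\quad\text{if $z\in D$ and $n$ is its $j$th return time to $D$.}
\end{equation}
The function $\delta$ is continuous and vanishes on $\Delta'$, so by \eqref{eq:slow} it is $O(r^2L)$ near $\partial\Delta$.

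\smallskip
Step 2: We compare the winding with the time spent away from the boundary. By a \emph{box} we mean a thin set $\{s\in I,\ |r|<r_1\}$, where the open arc $I$ covers at most three quarters of $\partial\Delta$. Let $c_0$ bound the oscillation of a lift of $\vartheta$ on any box. For a large integer $q$, put
\[
N=\{0<r<q^{-3}\},\qquad Y=\{z\in N:f(z)\notin N\},
\]
and define, almost everywhere in $\Delta$,
\[
w=\frac2q\,\mathbf 1_{\Delta\setminus N}+|\delta|\,\mathbf 1_N+(c_0+2)\,\mathbf 1_Y,\qquad\xi=\delta-w .
\]
By \eqref{eq:slow} and \eqref{eq:density}, the three terms of $w$ have integrals $O(q^{-1}\log q)$, $O(q^{-6}\log q)$ and $O(q^{-3}\log q)$. We take $q$ so large that $D\cap N=\emptyset$ and $\int w\,d\mu<\mu(D)$.

By Kac's formula, the sum of $w$ up to the first return to $D$ has mean less than $1$ on $D$. We apply the ergodic theorem to the first return map, and use \eqref{eq:winding}. This gives a set $D'\subset D$ of positive area, invariant under the first return map, such that
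\begin{equation}\label{eq:diverge}
\xi_n(z)\to+\infty\quad\text{along the return times to $D$, for all }z\in D'.
\end{equation}

\smallskip
Step 3: We find the periodic point. Let $\tilde f$ be the lift of $f$ to the universal cover of $\mathbb A$ given by the isotopy, and let $\sigma$ be the deck transformation that increases $\vartheta$ by one. A fixed point of $G=\sigma^{-1}\tilde f^q$ projects to a point $z$ with $f^q(z)=z$ and $\delta_q(z)=1$. Since $\delta$ is an integer at fixed points of $f$, the point $z$ is not fixed. So assume, for a contradiction, that $G$ has no fixed point.

We claim first that the orbit of each $z\in D'$ visits $N$ infinitely often. Otherwise \eqref{eq:diverge} gives $\delta_n(z)\ge2n/q-O(1)$ along the return times. By recurrence $f^q$ has no free essential curve, so Theorem~\ref{thm:tools}(b) gives a Brouwer line of $G$. Its translates under $\sigma$ are disjoint, and $G$ moves points across all of them in one direction only. This is the negative direction, because $G=\sigma^{-1}$ over $\partial\Delta$. Hence $\delta_{qk}\le k+O(1)$ on orbit segments that begin and end in $D$. Applying this to return times that are congruent modulo $q$ gives a contradiction, and proves the claim.

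An \emph{excursion} is an orbit segment $z,\dots,f^{n-1}(z)$, where $z\in Y$ and $n\ge2$ is its first return time to $N$. We claim next that $\xi$ has a positive sum over some excursion. Suppose not. For $z\in D'$, let $H(z)$ be the sum of $\xi$ along its orbit before the first visit to $N$. Since $\xi\le0$ on $N$, we have
\[
\xi_n(z)+H(f^n(z))\le H(z)
\]
at every return time $n$ to $D$. By Poincar\'e recurrence, for almost every $z\in D'$ the numbers $H(f^n(z))$ are bounded along a subsequence of return times. This contradicts \eqref{eq:diverge}.

So there is an excursion with $\delta_n(z)>c_0+2+2(n-1)/q$. Put $k=\lceil n/q\rceil$. As $q$ is large, \eqref{eq:slow} shows that the further $qk-n<q$ steps stay in $\{r<2q^{-3}\}$ and change the sum of $\delta$ by less than $1$. Since $2(n-1)\ge n$, we obtain
\[
\delta_{qk}(z)-k>c_0 .
\]
Choose a box $U=\{s\in I,\ |r|<2q^{-3}\}$ containing $z$ and $f^{qk}(z)$, where $I$ covers two thirds of $\partial\Delta$, and let $\tilde U$ be a lift of it. The last inequality shows that $G^k(\tilde U)$ meets $\sigma^j\tilde U$ for some $j>0$. By \eqref{eq:slow}, $\tilde U$ and $\tilde f^q(\tilde U)$ lie in the same lift of a slightly larger box, so $\tilde U$ is free for $G$. Also $G(\tilde U)$ meets $\sigma^{-1}\tilde U$ over $\partial\Delta$. Theorem~\ref{thm:tools}(c), applied to
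\[
\tilde U,\ \sigma^j\tilde U,\ \sigma^{j-1}\tilde U,\ \dots,\ \sigma\tilde U,
\]
gives a fixed point of $G$, which is the required contradiction.
\end{proof}

\subsection{Existence of infinitely many knots}

The use of an annular cover in Step 1 below follows Le Calvez and Sambarino \cite{LS} and Le Calvez \cite{LC3}. Step 2 is in the spirit of the description of zero entropy braids as iterated cables \cite{LM}.

\begin{proposition}\label{prop:cables}
Suppose that $O$ is a finite invariant set, and that on $S'=S\setminus O$ the map $f$ is not isotopic to the identity relative to $\partial S$. Then the periodic orbits of $\varphi$ have infinitely many knot types.
\end{proposition}

\begin{proof}
The disk and the once punctured disk have trivial mapping class groups, so $\chi(S')<0$. By Theorem~\ref{thm:pA} we may assume that no pseudo-Anosov piece occurs, relative to $O$ or to any larger finite invariant set.

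\smallskip
Step 1: We find periodic orbits. Some power $f^n$ is isotopic in $S'$, relative to $\partial S$, to a product of nonzero powers of Dehn twists about disjoint, non-isotopic curves, one of which may be parallel to $\partial S$. The mapping class group of a surface relative to a nonempty boundary is torsion free \cite[Chapter 7]{FM}. So the product is not empty and $f$ has infinite order. Since $f$ commutes with $f^n$, it permutes the curves up to isotopy.

One of these curves, $c$, is preserved together with its orientation. If one of them is parallel to $\partial S$, we take that one. Otherwise, consider the complementary region containing $\partial S$, viewed as a punctured surface. The class induced on it by $f$ has finite order relative to $\partial S$, so it is trivial, and any curve bordering this region will do.

Give $S'$ a hyperbolic metric of finite area with geodesic boundary. Its universal cover, together with its limit set, is a closed disk. All lifts of homeomorphisms of $S'$ extend to this disk, and their action on the limit set is unchanged by isotopy (see \cite{CC}). Let $\sigma$ be the deck transformation corresponding to $c$, and let $\tilde f$ be a lift of $f$ commuting with it. We remove from the disk the two endpoints of the axis of $\sigma$ and divide by $\sigma$. The result is a closed annulus, on which $\tilde f$ induces a homeomorphism $\hat f$.

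The translation numbers of $\tilde f$ on the two boundary lines are different. To see this, let $e\ne0$ be the exponent of the twist about $c$. On the limit points of the two lifted complementary regions adjacent to the axis, $\tilde f^n$ acts as $\sigma^j$ and as $\sigma^{j\pm e}$, for some $j$. If $c$ is parallel to $\partial S$, the same holds with the axis itself in place of one of the regions.

The map $\hat f$ has no free essential simple closed curve. Such a curve $\ell$ could be perturbed to be smooth, to lie in the interior, and to avoid the discrete set of points whose orbits pass through $\infty$ before returning. The annulus between $\ell$ and $\hat f(\ell)$ would have positive area for the lift of $\mu$, and this area equals
\[
\Big|\int_{\hat f(\ell)}\alpha-\int_\ell\alpha\Big| .
\]
By Stokes' theorem this is the flux of $B$ through the cylinder of magnetic lines joining the projections of the two curves, which is zero.

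Fix an irrational number between the two translation numbers, and a sequence of reduced fractions $p/q$ converging to it, with $q$ prime. By Theorem~\ref{thm:tools}(d), for large $q$ the map
\[
h=\sigma^{-p}\tilde f^q
\]
has a fixed point $\tilde x$. On the boundary circle of the disk, $h$ fixes only the two endpoints of the axis. So $\tilde x$ lies over an interior periodic orbit $O'\subset S'$.

Let $\Gamma$ be the group of all lifts of all powers of $f$. It is the fundamental group of the mapping torus of $S'$. Put $\Lambda=\langle\sigma,\tilde f\rangle\cong\Z^2$. We claim that
\begin{equation}\label{eq:malnormal}
k\in\Gamma\quad\text{and}\quad khk^{-1}\in\Lambda\qquad\Longrightarrow\qquad k\in\Lambda .
\end{equation}
Indeed, $\Lambda$ fixes the two endpoints, so $k$ preserves this pair. If $k$ is a lift of $f^j$, then $k\tilde f^{-j}$ is a deck transformation preserving the axis, and hence a power of $\sigma$.

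In particular every root of $h$ lies in $\Lambda$. As $q$ does not divide $p$, the element $h$ is not a $q$th power in $\Gamma$. So $O'$ is not a fixed point of $f$, and its period is $q$.

\smallskip
Step 2: We show that for large $q$ the closed orbit through $O'$ lies on a torus with fundamental group $\Lambda$. Let $g$ be a Thurston--Nielsen representative relative to $O\cup O'$. We regard its pieces as subsurfaces of $S'$, with the points of $O'$ filled in. Call a reducing curve \emph{small} if it bounds a disk in $S'$ with at most one puncture. As $q$ is prime, $O'$ meets either $q$ pieces or one.

Suppose that it meets $q$ pieces, each in one point. An innermost small curve would bound a piece containing one puncture and one point of $O'$, and then $S'$ would have at least $q$ punctures. So for large $q$ there are no small curves. At most $|\chi(S')|$ pieces then have negative Euler characteristic, so the $q$ pieces are essential annuli. The number of their isotopy classes is bounded independently of $q$ and divides $q$, so they are all parallel. But then $g$ preserves the outermost two of them, and cannot permute all $q$ cyclically.

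So $O'$ lies in a single piece $P$, on which $g$ has finite order divisible by $q$. If there is a small curve, an innermost one bounds a piece meeting $O'$, and $P$ is a disk with at most one puncture. If there is none, then $\chi(S')\le\chi(P)\le0$. When $\chi(P)<0$, the Riemann--Hurwitz formula bounds the order of $g|_P$ by $42|\chi(S')|$, so for large $q$ the piece $P$ is an annulus. In all these cases $g|_P$, having finite order greater than two, is conjugate to a rotation.

The isotopy from $f$ to $g$ identifies $\Gamma$ with the group of lifts of powers of $g$, and corresponding lifts agree over $O'$. If $P$ were an unpunctured disk, some lift of $g$ would preserve the lift of $P$ containing $\tilde x$. Its $q$th power would fix $\tilde x$ and hence equal $h$, which we have excluded. Therefore $O'$ lies on a $g$-invariant circle $c'\subset P$ that is not contractible in $S'$.

The suspension of $c'$ is an embedded incompressible torus $\mathbb T_q$ containing the closed orbit through $O'$. Its fundamental group is an abelian subgroup of $\Gamma$ containing $h$, so by \eqref{eq:malnormal} it lies in $\Lambda$. It contains a lift of $f$. It also contains the deck transformation corresponding to $c'$, which is primitive because $c'$ is simple, and so is $\sigma^{\pm1}$. Hence this group equals $\Lambda$.

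\smallskip
Step 3: We estimate the genus. The tori $\mathbb T_q$ have the same fundamental group, so they are homotopic in the mapping torus of $S'$, which is aspherical. By Waldhausen's theorem that homotopic incompressible surfaces are isotopic \cite[Corollary 5.5]{Wal}, they are all isotopic to one torus $\mathbb T$. The closed orbit through $O'$ is thus isotopic to a simple closed curve on $\mathbb T$. The class of this curve in $\Lambda$ is conjugate to $h$ in $\Gamma$, and by \eqref{eq:malnormal} it equals $h$.

The torus $\mathbb T$ bounds a solid torus in $S^3$. Let $(a,b)$ be the coordinates of $h$ with respect to its meridian and longitude. They are the image of $(p,q)$ under a fixed element of $GL_2(\Z)$. Since $p/q$ tends to an irrational number, both $|a|$ and $|b|$ tend to infinity. By Schubert's formula \cite{Sch}, the $(a,b)$ cable of any knot has genus at least $(|a|-1)(|b|-1)/2$. So the genera of our closed orbits are unbounded.
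\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
If $f$ is not the identity, Propositions~\ref{prop:nontrivial} and~\ref{prop:cables} give closed lines of infinitely many knot types. If $f$ is the identity, every line that starts near the wire closes after one turn, so $K$ is surrounded by closed lines. If in addition there are no null points, then $S=\Sigma$ has genus zero by Proposition~\ref{prop:nontrivial}. In that case $K$ bounds a disk and is unknotted.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
If $K$ is not planar, Theorems~\ref{thm:planar} and~\ref{thm:knots} give infinitely many knot types. If $K$ is planar, $f$ is the identity near $\partial\Sigma$. It is analytic on the interior of $\Sigma$ minus one point, so it is the identity everywhere. Every closed line is then isotopic to a meridian of $K$, and is unknotted. Finally, a wire close to a round circle has nonvanishing curvature, and by Proposition~\ref{prop:examples} it has no null points.
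\end{proof}

\begin{remark}
An analytic counterexample to Ulam's problem would have to possess magnetic lines passing arbitrarily close to both the wire and a null point. In that situation the lines that end at null points can cut the return map infinitely often, and we do not know how to extract from it a homeomorphism of a surface of finite type. A complete solution along these lines would need a forcing theory for such discontinuous return maps.
\end{remark}

\end{document}
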